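\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathbf J}
\newcommand{\dd}{\mathbf d}
\newcommand{\ii}{\mathbf i}
\newcommand{\g}{\mathfrak g}
\newcommand{\Aut}{\mathcal{A}ut}
\newcommand{\Avol}{\Aut_{\rm vol}(P_S)}
\newcommand{\avol}{\mathfrak{aut}_{\rm vol}(P_S)}
\newcommand{\Aham}{\Aut_{\rm ham}(P)}
\newcommand{\Abar}{\overline{\Aut}_{\rm ham}(P)}
\newcommand{\VC}{V\mathcal{C}hrom(P)}
\newcommand{\Emb}{\operatorname{Emb}}
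\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Chromomorphisms as symmetries of a one-form:\\
a short proof of the dual pair theorem\\
for incompressible EP$\Aut$ flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gay-Balmaz, Tronci and Vizman constructed a pair of momentum maps for
incompressible flows on the automorphism group of a principal bundle. We give a
short proof of their theorem. The Vlasov chromomorphism group is defined by the
relation $\varphi^*\theta+\dd F=\theta$. Differentiating this relation on the
target manifold gives the Lie algebra of the group, and differentiating it on the
space of equivariant embeddings gives both momentum maps. No connection, metric
or cocycle theorem is needed, and the structure group may be any Lie group. We
also show that the two actions are mutually completely orthogonal, whether or not
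the bundles are trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

The Clebsch variables of an ideal fluid have a geometric explanation, due to
\citet{MaWe83}. The maps from the fluid domain into a symplectic manifold form a
symplectic manifold themselves, on which volume preserving diffeomorphisms act
from the right and Hamiltonian diffeomorphisms from the left. One momentum map
represents the vorticity, and the other produces singular solutions of the Vlasov
equation. \citet{GBVi12} made this picture rigorous and proved, under suitable
hypotheses, that the two maps form a dual pair in the sense of \citet{We83}.

When the fluid carries a Yang-Mills charge \citep{GiHoKu83}, its domain $S$
becomes the base of a principal $\OO$-bundle $P_S$. Incompressible motions are
then curves in the group $\Avol$ of automorphisms that cover volume preserving
diffeomorphisms, and they obey Euler-Poincar\'e equations called
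EP$\Aut_{\rm vol}$. The corresponding momentum maps were found by
\citet[Theorem 5.6]{GBTrVi13}. They are defined on the equivariant embeddings of
$P_S$ into a second principal bundle $P\to M$ with an invariant exact symplectic
form. The left one required two new groups: the special Hamiltonian
automorphisms of $P$ and a central extension of them, the Vlasov chromomorphisms.

Later, \citet{GBVi13} took over this construction and proved the dual pair
property for trivial bundles, with $P$ a cotangent bundle. A general theory of
momentum maps for automorphism groups acting on sections of symplectic fiber
bundles, without an exactness assumption, was developed by \citet{DiRa20}.

\subsection{Goal of the paper}

Our purpose is to simplify the proof of Theorem 5.6 of \citet{GBTrVi13}. The
original argument has three parts.
\begin{enumerate}
\item A connection and an invariant inner product give a Kaluza-Klein volume form
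on $P_S$. Two lemmas (4.1 and 4.2 there) compare it with the volume form of $S$.
\item The special Hamiltonian automorphisms are obtained as the kernel of a
homomorphism $\Psi$, whose derivative is then computed (Theorem 5.3 and Appendix
B.4). The kernel is extended by the cocycle of \citet{IsLoMi06}, and the Lie
algebra of the extension is taken from \citet{Ko70} and \citet{GBTr11}.
\item The two momentum maps are modelled on the Marsden-Weinstein case, where each
is verified by its own computation (Appendix B.2).
\end{enumerate}
We drop the first part by integrating over $S$ from the start. We replace the
other two by a single lemma. To make this possible we define the extended group
first, as a symmetry group of a one-form, and obtain the special Hamiltonian
automorphisms as its quotient.

The ingredients are known. The description of the central extension by
automorphisms of $(P\times\RR,\theta+\dd z)$ belongs to prequantization
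\citep{Ko70}; without the group $\OO$ it appears in \citet[\S3]{IsLoMi06}, and
\citet{GBTr11} use it for the Vlasov equation. Our lemma is the classical Noether
argument for exact symplectic forms \citep[\S4.2]{AbMa78}. The integration of
forms over $S$ is an equivariant version of the bar map of \citet{Vi11}. The
simplification comes from seeing that one relation defines the group on $P$ and
persists on the space of embeddings.

\subsection{Summary of the main results}

Section \ref{sec:main} proves the theorem of Gay-Balmaz, Tronci and Vizman, which
is restated as Theorem \ref{thm:main}. The structure group need not be compact or
carry an invariant inner product. The only outside results used are standard
ones: the manifold structure on a space of sections, basic facts on flows, and
Poincar\'e duality.

Section \ref{sec:dual} is a supplement and is not needed for Theorem
\ref{thm:main}. It proves that the two momentum maps form a dual pair in the
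strict sense, for arbitrary bundles. We have not found this generality in the
literature.

\section{Group actions and momentum maps}\label{sec:main}

\subsection{Geometric setting}\label{sec:setting}

Let $\OO$ be a Lie group, and let $P_S\to S$ and $\pi:P\to M$ be principal
$\OO$-bundles over manifolds without boundary. We assume that $S$ is compact, with
a volume form $\mu_S$, and that $P$ is connected, with a symplectic form
$\omega=-\dd\theta$ whose potential $\theta$ is $\OO$-invariant.

Invariant functions on a bundle are identified with functions on its base. Our
signs are $\ii_{X_h}\omega=\dd h$ and $\{h,h'\}=\omega(X_h,X_{h'})$. For
$h,h'\in\F(M)$ the field $X_h$ is equivariant and $\{h,h'\}$ lies in $\F(M)$; this
is the reduced Poisson bracket.

\paragraph{The groups.}
Put $\Aham=\Aut(P)\cap\operatorname{Diff}_{\rm ham}(P)$. Here
$\operatorname{Diff}_{\rm ham}(P)$ may mean either the endpoints of Hamiltonian
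isotopies or all diffeomorphisms $\varphi$ with $\varphi^*\theta-\theta$ exact; the
proofs apply to both. As in \citet{GBTrVi13}, Lie algebras of diffeomorphism
groups are formal. They consist of the initial velocities of smooth curves through
the identity, with bracket opposite to the Jacobi-Lie bracket.

An equivariant vector field on a principal bundle is complete if it vanishes
outside the preimage of a compact set. Indeed, the lifetime of its integral curves
is constant on fibers, and so has a positive lower bound. In particular, the Lie
algebra $\avol$ consists of all equivariant fields $U$ whose projection $[U]$ to
$S$ is divergence free, and each such $U$ has a flow in $\Avol$.

\paragraph{The manifold of embeddings.}
Equivariant maps $f:P_S\to P$ are the sections of $(P_S\times P)/\OO\to S$, so they
form a Fr\'echet manifold \citep[\S42]{KrMi97}. In local trivializations
$f(x,g)=(f_0(x),a(x)g)$, where $f_0:S\to M$ is the induced map. Hence $f$ is an
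injective immersion exactly when $f_0$ is one. In that case $f_0$ is an embedding,
since $S$ is compact, and $f$ is an isomorphism onto $\pi^{-1}(f_0(S))$. The
equivariant embeddings therefore form an open subset
\[
\E=\Emb_\OO(P_S,P).
\]
Its tangent vectors at $f$ are the equivariant vector fields along $f$, that is,
the sections of the vector bundle $(f^*TP)/\OO\to S$.

An invariant form evaluated on such fields is a function on $S$. So for
$h\in\F(M)$ and $v,w\in T_f\E$ we may set
\[
\bar h(f)=\int_S(h\circ f)\,\mu_S,\qquad
\bar\theta(v)=\int_S\theta(v)\,\mu_S,\qquad
\bar\omega(v,w)=\int_S\omega(v,w)\,\mu_S .
\]
(\citet{GBTrVi13} integrate over $P_S$, with $\OO$ compact. This only multiplies
the integrals by the volume of $\OO$, which can be normalized to $1$.)

On any manifold, the differential of a one-form $\vartheta$ is characterized by
\begin{equation}\label{eq:d}
\dd\vartheta(\partial_su,\partial_tu)
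=\partial_s\big(\vartheta(\partial_tu)\big)-\partial_t\big(\vartheta(\partial_su)\big)
\end{equation}
for all smooth two-parameter families of points $u(s,t)$. Integrating this formula
for $\theta$ over $S$ gives $\bar\omega=-\dd\bar\theta$. If $v$ is in the kernel of
$\bar\omega$, then
\[
0=\bar\omega\big(v,\omega(v,w)w\big)=\int_S\omega(v,w)^2\mu_S
\quad\text{for all }w,
\]
so $v=0$. Thus $(\E,\bar\omega)$ is a weak symplectic manifold.

\subsection{Symmetries of a one-form}

The next lemma will be applied to both $(P,\theta)$ and $(\E,\bar\theta)$.

\begin{lemma}[Noether's argument]\label{lem:noether}
Let $\vartheta$ be a one-form on a Fr\'echet manifold. Let $(\varphi_t,F_t)$ be a
smooth family of diffeomorphisms and functions, starting at
$(\operatorname{id},0)$ with velocity $(X,k)$, such that
$\varphi_t^*\vartheta+\dd F_t=\vartheta$. Then
\[
\ii_X(-\dd\vartheta)=\dd\big(\vartheta(X)+k\big).
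\]
\end{lemma}

\begin{proof}
Let $c(s)$ be any smooth curve and put $u(s,t)=\varphi_t(c(s))$. By hypothesis
$\vartheta(\partial_su)=\vartheta(c')-\partial_s(F_t\circ c)$. At $t=0$, formula
\eqref{eq:d} becomes
$\dd\vartheta(c',X)=\partial_s\big((\vartheta(X)+k)\circ c\big)$.
\end{proof}

\subsection{The Vlasov chromomorphism group}

Let $z$ be the coordinate on $\RR$, and consider the one-form
$\alpha=\theta+\dd z$ on $P\times\RR$.

\begin{definition}\label{def:chrom}
The group $\VC$ consists of the diffeomorphisms
$(p,z)\mapsto(\varphi(p),z+F(p))$, with $\varphi\in\Aham$ and $F\in\F(M)$, that
preserve $\alpha$. Equivalently, it consists of the pairs $(\varphi,F)$ with
\begin{equation}\label{eq:chrom}
\varphi^*\theta+\dd F=\theta .
\end{equation}
Its image under the homomorphism $(\varphi,F)\mapsto\varphi$ is the group $\Abar$
of \emph{special Hamiltonian automorphisms}.
\end{definition}

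These are the groups of \citet{GBTrVi13}. There, $\Abar=\ker\Psi$ is by definition
the set of $\varphi\in\Aham$ for which $\varphi^*\theta-\theta$ has an invariant
primitive, as it is here. Next, fix $p_0\in P$. By \eqref{eq:chrom},
\begin{equation}\label{eq:F}
F(p)=F(p_0)+\int_{p_0}^p(\theta-\varphi^*\theta).
\end{equation}
So $(\varphi,F)\mapsto(\varphi,F(p_0))$ is a bijection onto $\Abar\times\RR$ under
which smooth curves correspond to smooth curves. The product of $(\varphi,F)$ and
$(\varphi',F')$ is $(\varphi\circ\varphi',F\circ\varphi'+F')$, and by \eqref{eq:F}
its second entry takes at $p_0$ the value
\[
F(p_0)+F'(p_0)+B(\varphi,\varphi'),\qquad
B(\varphi,\varphi'):=\int_{p_0}^{\varphi'(p_0)}(\theta-\varphi^*\theta).
\]
Hence $\VC=\Abar\times_B\RR$, which is the original definition.

\begin{proposition}[The Lie algebras]\label{prop:lie}
The map
\[
h\mapsto Y_h:=X_h+\big(h-\theta(X_h)\big)\partial_z
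\]
is an isomorphism from $\F(M)$, with the reduced Poisson bracket, onto the Lie
algebra of $\VC$. The Lie algebra of $\Abar$ is $\{X_h\mid h\in\F(M)\}$.
\end{proposition}

\begin{proof}
The map is linear, and it is injective because $\alpha(Y_h)=h$. Let
$X+k\partial_z$ be the initial velocity of a curve through the identity of $\VC$.
The function $h=\theta(X)+k$ is invariant, and Lemma \ref{lem:noether} gives
$X=X_h$. So the velocity is $Y_h$.

Conversely, let $h\in\F(M)$. The field $Y_h$ is equivariant on the principal
$(\OO\times\RR)$-bundle $P\times\RR\to M$, and
$\pounds_{Y_h}\alpha=\dd h-\ii_{X_h}\omega=0$. If $h$ has compact support, then
$Y_h$ is complete and its flow lies in $\VC$. In general, put $h_t=\chi(t\rho)h$,
where $\rho\geq0$ is a smooth proper function on $M$ and $\chi\in C_c^\infty(\RR)$
has $\chi(0)=1$. For $t\neq0$ the function $h_t$ has compact support, so the
time-$t$ flow of $Y_{h_t}$ exists for every $t$ and lies in $\VC$. By smooth
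dependence of flows on parameters this is a smooth curve, and its initial velocity
is $Y_{h_0}=Y_h$.

The Jacobi-Lie bracket $[Y_h,Y_{h'}]$ projects to $[X_h,X_{h'}]=-X_{\{h,h'\}}$.
Since $Y_h$ preserves $\alpha$, we also have
$\alpha([Y_h,Y_{h'}])=\dd h'(X_h)=-\{h,h'\}$. Therefore
$-[Y_h,Y_{h'}]=Y_{\{h,h'\}}$.

Finally, smooth curves in $\Abar$ lift to $\VC$ by \eqref{eq:F}. So their initial
velocities are exactly the projections $X_h$ of the fields $Y_h$.
\end{proof}

\subsection{The right and left momentum maps}

An element $\psi\in\Avol$ acts on $\E$ by $R_\psi f=f\circ\psi$, and an element
$(\varphi,F)\in\VC$ acts by $L_\varphi f=\varphi\circ f$. For $v\in T_f\E$ we have
\[
\theta(v\circ\psi)=\theta(v)\circ\psi,\qquad
\theta(T\varphi\circ v)+\dd F(v)=\theta(v).
\]
Integrate over $S$. Since $\psi$ covers a map that preserves $\mu_S$, we get
\begin{equation}\label{eq:key}
R_\psi^*\bar\theta=\bar\theta,\qquad
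L_\varphi^*\bar\theta+\dd\bar F=\bar\theta .
\end{equation}
Thus both groups satisfy relation \eqref{eq:chrom} on $(\E,\bar\theta)$. Applying
$\dd$ shows that both actions are symplectic.

Now apply Lemma \ref{lem:noether} on $\E$, first to the flow of $U\in\avol$ and
then to a curve in $\VC$ with velocity $Y_h=X_h+k\partial_z$. The generators
$f\mapsto Tf\circ U$ and $f\mapsto X_h\circ f$ are Hamiltonian, with Hamiltonian
functions
\begin{equation}\label{eq:hams}
\bar\theta(Tf\circ U)=\int_S(f^*\theta)(U)\,\mu_S
\qquad\text{and}\qquad
\bar\theta(X_h\circ f)+\bar k(f)=\bar h(f).
\end{equation}
These are the components of the two momentum maps. It remains only to identify the
space in which the first one takes its values. Let $\Omega^1_\OO(P_S)$ be the space
of invariant one-forms, and put $\langle\beta,U\rangle=\int_S\beta(U)\,\mu_S$.

\begin{lemma}[The regular dual]\label{lem:dual}
A form $\beta\in\Omega^1_\OO(P_S)$ annihilates $\avol$ if and only if
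$\beta\in\dd\F(S)$. Hence the regular dual $\avol^*$ is
$\Omega^1_\OO(P_S)/\dd\F(S)$.
\end{lemma}

\begin{proof}
For $k\in\F(S)$ we have
$\langle\dd k,U\rangle=-\int_Sk\operatorname{div}[U]\,\mu_S=0$. Conversely, let
$\beta$ annihilate $\avol$. If $U$ is vertical and equivariant, then so is
$\beta(U)U$, and therefore $\int_S\beta(U)^2\mu_S=0$. So $\beta$ vanishes on
vertical vectors and is the pull-back of a one-form $b$ on $S$.

Every vector field $u$ on $S$ has an equivariant lift, by a partition of unity, and
$b(u)\mu_S=b\wedge\ii_u\mu_S$. As $u$ runs through the divergence free fields,
$\ii_u\mu_S$ runs through the closed forms $\gamma$ of degree $\dim S-1$. Thus
$\int_Sb\wedge\gamma=0$ for all such $\gamma$. Taking $\gamma$ exact gives
$\dd b=0$, and then $b$ is exact by Poincar\'e duality.
\end{proof}

Proposition \ref{prop:lie} and formulas \eqref{eq:key} and \eqref{eq:hams}, read
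with Lemma \ref{lem:dual}, prove the following.

\begin{theorem}[Gay-Balmaz, Tronci and Vizman]\label{thm:main}
In the setting of \S\ref{sec:setting}, the following statements hold.
\begin{enumerate}
\item[\rm(i)] The right action of $\Avol$ on $(\Emb_\OO(P_S,P),\bar\omega)$ is
symplectic, with momentum map
\[
\J_R(f)=[f^*\theta]\in\avol^* .
\]
\item[\rm(ii)] The Lie algebra of the subgroup $\Abar\subset\Aham$ consists of the
Hamiltonian vector fields of $\OO$-invariant functions. The Lie algebra of
$\VC=\Abar\times_B\RR$ is isomorphic to $\F(M)$ with the reduced Poisson bracket.
\item[\rm(iii)] The left action of $\VC$ on $(\Emb_\OO(P_S,P),\bar\omega)$ is
symplectic, with momentum map given by $\langle\J_L(f),h\rangle=\bar h(f)$, that is,
\[
\J_L(f)=\int_S\delta\big(n-f_0(x)\big)\,\mu_S\in\F(M)^* .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Equivariance and invariance]
Since $\VC$ preserves $\alpha$, its adjoint action is
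$h\mapsto h\circ\varphi^{-1}$. The formulas above give
$\J_L(\varphi\circ f)=\varphi_*\J_L(f)$ and $\J_R(f\circ\psi)=\psi^*\J_R(f)$, so
both maps are equivariant. Each is invariant under the other group:
$\J_L(f\circ\psi)=\J_L(f)$, and
$\J_R(\varphi\circ f)=[f^*\theta-\dd(F\circ f)]=\J_R(f)$.
\end{remark}

\begin{remark}[Clebsch variables on trivial bundles]
Take $P_S=S\times\OO$ and $P=T^*\RR^m\times\mathfrak o^*\times\OO$, with
$\theta=p\cdot\dd q+\langle\sigma,\dd g\,g^{-1}\rangle$. For
$f(x,g)=(\mathbf Q(x),\mathbf P(x),\sigma(x),a(x)g)$ the product rule gives
\[
f^*\theta=\mathbf P\cdot\dd\mathbf Q+\langle\sigma,\dd a\,a^{-1}\rangle
+\langle\Ad_a^*\sigma,\dd g\,g^{-1}\rangle .
\]
So $\J_R(f)$ has the components
$[\mathbf P\cdot\dd\mathbf Q+\langle\sigma,\dd a\,a^{-1}\rangle]$ and
$\Ad_a^*\sigma$. After taking the curl of the first, this is the expression that
\citet[Theorem 5.1]{GBTrVi13} obtain on $\RR^3$ by a Poisson bracket computation.
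\end{remark}

\section{The dual pair property}\label{sec:dual}

Fix $f\in\E$ and consider the tangent spaces to the two orbits,
\[
\g_L=\{X_h\circ f\mid h\in\F(M)\},\qquad
\g_R=\{Tf\circ U\mid U\in\avol\}.
\]
By the momentum map condition, $\ker T_f\J_L=\g_L^{\bar\omega}$ and
$\ker T_f\J_R=\g_R^{\bar\omega}$, where the superscript denotes the symplectic
orthogonal. We follow \citet{GBVi12,GBVi13} in proving that each orbit is the
orthogonal of the other. The extension step below is a variant of a lemma that
they use and attribute to \citet{HaVi04}.

\begin{theorem}[Mutual complete orthogonality]\label{thm:orth}
We have $\g_R^{\bar\omega}=\g_L$ and $\g_L^{\bar\omega}=\g_R$. Consequently
$\ker T_f\J_L$ and $\ker T_f\J_R$ are the symplectic orthogonals of each other, and
\[
\F(M)^*\ \xleftarrow{\ \J_L\ }\ \Emb_\OO(P_S,P)\ \xrightarrow{\ \J_R\ }\ \avol^*
\]
is a dual pair.
\end{theorem}

\begin{proof}
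Use $f$ to regard $S$ as a submanifold of $M$ and $P_S$ as $\pi^{-1}(S)$. The spaces
$\g_L$ and $\g_R$ are orthogonal, because
$\bar\omega(X_h,U)=\langle\dd(h|_S),U\rangle=0$ by Lemma \ref{lem:dual}. For the
opposite inclusions we need one observation.
\begin{quote}
$(*)$ If $k\in\F(S)$ and $\lambda$ is a section of $T^*M|_S$ with
$\lambda|_{TS}=\dd k$, then some $h\in\F(M)$ satisfies $h|_S=k$ and
$\dd h=\lambda$ along $S$.
\end{quote}
Indeed, identify a tubular neighborhood of $S$ with a normal bundle
$\nu\subset TM|_S$. Put $h(w)=k(x)+\lambda_x(w)$ for $w\in\nu_x$, and multiply by a
cutoff function equal to $1$ near $S$.

Let $v\in\g_R^{\bar\omega}$. The restriction of $\ii_v\omega$ to $TP_S$ is an
invariant one-form that annihilates $\avol$. By Lemma \ref{lem:dual} it equals
$\dd k$ for some $k\in\F(S)$. In particular $\ii_v\omega$ vanishes on vertical
vectors, so it is the pull-back of a section $\lambda$ of $T^*M|_S$ with
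$\lambda|_{TS}=\dd k$. By $(*)$, $\ii_v\omega=\dd h$ along $P_S$ for some
$h\in\F(M)$. That is, $v=X_h\circ f$.

Let $v\in\g_L^{\bar\omega}$, and let $u$ be its projection, a section of $TM|_S$.
Then $\int_S\dd h(u)\,\mu_S=0$ for all $h\in\F(M)$. Given a section $\eta$ of the
conormal bundle of $S$, apply $(*)$ with $k=0$ and $\lambda=\eta(u)\eta$. This gives
$\int_S\eta(u)^2\mu_S=0$, so $u$ is tangent to $S$ and $v$ is tangent to $P_S$.
Every $k\in\F(S)$ extends to $M$, so $\int_S\dd k(u)\,\mu_S=0$ for all $k$. Hence
$\operatorname{div}u=0$ and $v\in\g_R$.
\end{proof}

\section{Conclusions}

The groups and momentum maps attached to incompressible EP$\Aut$ flows all come
from the relation $\varphi^*\theta+\dd F=\theta$. On $P$ it defines the Vlasov
chromomorphisms and determines their Lie algebra. After integration over $S$ it
holds for both actions on the space of equivariant embeddings, where it determines
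the two momentum maps. Since the argument uses neither a connection nor a global
trivialization, the dual pair property also follows for arbitrary principal
bundles.

\end{document}
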